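\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GrO}{\mathcal{O}}
\newcommand{\AND}{\quad\textrm{and}\quad}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}

\title{Irrationality measures for a class of hypergeometric functions\\
by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, with corrected constants, of the theorem of Kawashima and Po\"els on
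irrationality exponents of hypergeometric values. The Pad\'e denominator and the remainder are
integrals of the $n$-th and the $(-n)$-th power of one rational function. Their sizes and the
non-vanishing of the remainder can be read off from these integrals, without a second-order
recurrence, a determinant or the Poincar\'e--Perron theorem. The constant originally printed rests
on two incorrect denominator estimates. Ours is at least as good, for all parameters, as the one
given by the original argument once they are repaired. We recover the printed constant in a range
of cases which we specify, but not in general.
\end{abstract}

\section{Introduction}\label{intro}

The \textsl{irrationality exponent} $\mu(\theta)$ of an irrational real number $\theta$ is the
infimum of the numbers $\mu$ for which
\[
    \Big|\theta-\frac pq\Big|\geq \frac1{q^{\mu}}
\]
holds for all integers $p,q$ with $q$ large enough. Dirichlet's theorem gives $\mu(\theta)\geq2$.
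Upper bounds usually come from an explicit sequence of good rational approximations to $\theta$.

\medskip

For hypergeometric values, such sequences are supplied by Pad\'e approximation, following
Hermite's treatment of the exponential. K.~Alladi and M.~L.~Robinson \cite{AR} used integrals of
Legendre polynomials for logarithms, and G.~V.~Chudnovsky \cite{Ch} studied binomial functions.
Values of Gauss' function were considered by M.~Huttner \cite{Hu}, by M.~Hata \cite{Ha1} and, by
means of Jacobi polynomials, by A.~Heimonen, T.~Matala-aho and K.~V\"a\"an\"anen \cite{HMV}.
M.~Kawashima and A.~Po\"els \cite[Theorem 2.1]{KP} stated a single theorem for the family
\begin{equation}\label{f}
    f(z)=\sum_{k=0}^{\infty}\frac{\prod_{i=1}^k(\alpha i-\delta)}{(\gamma+2)_k}\,\frac1{z^{k+1}},
    \qquad (y)_k=y(y+1)\cdots(y+k-1).
\end{equation}
The choices $(\alpha,\gamma,\delta)=(1,-1,1+\omega)$, $(1,x,-x)$ and $(0,\gamma,-1)$ give the
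binomial, shifted logarithmic and shifted exponential functions. Their proof builds the
approximants with a calculus of differential operators, computes a determinant, derives a
three-term recurrence from orthogonality, and then applies the Poincar\'e--Perron theorem.
N.~Hirata-Kohno, R.~Muroi and Y.~Washio \cite{HMW} follow the same route over number fields.

\medskip

Recently, a much deeper method, based on interpolation in many variables, has given the exponent
$2$ for $\pi$ \cite{OA} and for logarithms of rational numbers \cite{LJZ}. An extension to
irrational real periods of algebraic curves, due to OpenAI, is quoted in \cite[Section 4]{MG}; we
have not seen its proof. None of these results is used here.

\medskip

Our purpose is to simplify the proof of the theorem of Kawashima and Po\"els. We keep their
approximants. One integration by parts expresses the tails of the series $f(\beta)$ as moments of
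a weight $t^\gamma w(t)$, where $w$ is smooth and positive on $[0,1]$. Then $n$ further
integrations by parts turn the remainder into an integral of $F^{-n}$, where
\[
    F(t)=\frac{\beta}{t}+\frac{\beta-\alpha}{1-t}.
\]
The integrand is positive, so the remainder is non-zero and its rate of decay is evident. The
denominator is a Cauchy integral of $F^n$, and the triangle inequality bounds it sharply.

\medskip

The tools are classical. The integration by parts against a Rodrigues formula is the device of
\cite{AR,Hu,HMV}, the counting of multiples of prime powers goes back to C.~L.~Siegel \cite{Si},
and the final criterion is of a standard type (compare \cite{Ha2}). What we contribute is their
arrangement. In particular, the usual Jacobi weight for \eqref{f} requires $\alpha\neq0$ and
$-\gamma-1<\delta/\alpha<1$, whereas our weight serves for every $\delta$, and for $\alpha=0$ as
well. Apart from calculus, the only input is the prime number theorem for arithmetic progressions,
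which \cite{KP} also uses.

\medskip

\textbf{The constant we obtain is not the one printed in \cite{KP}.} Parts (i) and (ii) of
\cite[Lemma 4.1]{KP} are false as stated, and both enter that constant. We prove the repaired
theorem in full, in a slightly stronger form. Remark~\ref{scope} says which part of the printed
statement follows and which part does not.

\medskip

Section~\ref{notation} contains the statements. The two integrals are established in
Section~\ref{integrals}, the denominators are cleared in Section~\ref{denominators}, and the proof
ends in Section~\ref{mainproof}. Section~\ref{comparison}, on which the main theorem does not
depend, compares the constants.

\section{Notation and main result}\label{notation}

We write $\N=\{1,2,\dots\}$, $\varphi$ for Euler's function, $v_p$ for the $p$-adic valuation, and
$\den(y_1,\dots,y_r)$ for the least common denominator of rational numbers $y_1,\dots,y_r$. For
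$m\in\N$, put
\[
    \nu(m)=m\prod_{\substack{p\ \mathrm{prime}\\ p\mid m}}p^{1/(p-1)}
    \AND
    h(m)=\frac{m}{\varphi(m)}\sum_{\substack{1\leq j\leq m\\ \gcd(j,m)=1}}\frac1j .
\]
For real $\alpha,\beta$ with $|\beta|>|\alpha|$, let $\rho_1<\rho_2$ be the absolute values of the
roots of $X^2-2(2\beta-\alpha)X+\alpha^2$.

\begin{theorem}[Main Theorem]\label{main}
Let $\alpha,\beta,\gamma,\delta$ be rational numbers such that
\[
    |\beta|>|\alpha|,\qquad \gamma\geq-1,\qquad \delta\notin\alpha\N,\qquad
    -(\alpha\gamma+\delta)\notin\alpha\N,
\]
and let $d=\den(\gamma)$.

\smallskip

$({\rm i})$ For $\alpha\neq0$, put $N=\den(\gamma,\delta/\alpha)$ and
\[
    \Delta=\den(\alpha,\beta)\cdot e^{h(d)}\cdot\nu(N),\qquad
    Q=\rho_2\Delta,\qquad E=(\rho_1\Delta)^{-1}.
\]
If $E>1$, then $f(\beta)\notin\Q$ and
\[
    \mu(f(\beta))\leq1+\frac{\log Q}{\log E}.
\]

$({\rm ii})$ For $\alpha=0$, we have $f(\beta)\notin\Q$ and $\mu(f(\beta))=2$.
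\end{theorem}

Assertion (i) clearly remains true if $\Delta$ is increased. The statement of
\cite[Theorem 2.1]{KP} is the one above with $\Delta$ replaced by
\[
    \Delta_{\rm KP}=\den(\alpha)\den(\beta)\cdot e^{d/\varphi(d)}\cdot\nu(d)\,\nu(d'),
    \qquad d'=\den(\delta/\alpha).
\]
Two corrections are needed there.
\begin{enumerate}
\item[(a)] In \cite{KP}, the factor $\nu(m)$ is printed as $\prod_{p\mid m}p^{p/(p-1)}$, which
agrees with ours only for squarefree $m$. With the printed definitions,
\cite[Lemma 4.1 (i)]{KP} for the number $1/8$ and $n=k=1$ would say that $4\cdot\frac18\in\Z$.
This was corrected in \cite[Notation 3.1]{HMW}, whose definition we have adopted.
\item[(b)] The factor $e^{d/\varphi(d)}$ comes from \cite[Lemma 4.1 (ii)]{KP}, where it is claimed
to bound the growth rate of the common denominator of the numbers $k!/(\gamma+2)_k$. For $d\geq3$
the true rate is the larger number $e^{h(d)}$ (Proposition~\ref{exact}).
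\end{enumerate}

\begin{corollary}\label{cor}
Theorem~$\ref{main}$ $({\rm i})$ holds for all parameters with $\Delta$ replaced by the repaired
constant
\[
    \den(\alpha)\den(\beta)\cdot e^{h(d)}\cdot\nu(d)\,\nu(d').
\]
If $d\leq2$ or $d\mid d'$, it also holds with $\Delta$ replaced by $\Delta_{\rm KP}$.
\end{corollary}

\begin{remark}\label{scope}
With $\nu$ read as in \cite{HMW}, we thus obtain \cite[Theorem 2.1]{KP} unchanged when $\alpha=0$,
when $d\leq2$, and when $d\mid d'$. These cases include the shifted exponential, binomial and
shifted logarithmic families. For the other parameters we claim it only with correction (b). When
$\alpha\neq0$ and $d$ or $d'$ is not squarefree, we do not claim it with the uncorrected $\nu$. The
argument of \cite{KP} does not establish the excluded statements either.
\end{remark}

\section{Pad\'e approximants and two integral formulas}\label{integrals}

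Multiplying $\alpha,\beta,\delta$ by a non-zero integer $m$ divides $f(\beta)$ by $m$ and
multiplies $\rho_1,\rho_2$ by $|m|$. When $\alpha\neq0$, the choice $m=\pm\den(\alpha,\beta)$
leaves $Q$ and $E$ unchanged. Until the end of Section~\ref{mainproof} we may therefore assume that
\begin{equation}\label{normal}
    \alpha,\beta\in\Z,\qquad \beta>|\alpha|,\qquad\text{and}\quad \delta\in\Z\ \text{ if }\alpha=0.
\end{equation}
Then $\rho_2=(\sqrt\beta+\sqrt{\beta-\alpha})^2$ and $\rho_1=\alpha^2/\rho_2$. Put
\[
    a_i=\alpha i-\delta,\qquad b_i=\alpha(\gamma+i)+\delta,\qquad
    u_k=\frac{a_1\cdots a_k}{(\gamma+2)_k}.
\]
The hypotheses on $\delta$ say that $a_ib_i\neq0$ for all $i\in\N$. The series
$f(\beta)=\sum_k u_k\beta^{-k-1}$ converges because $u_{k+1}/u_k\to\alpha$. For $n\in\N$, define
\begin{gather*}
    c_{n,j}=(-1)^{n-j}\,\frac{(n+\gamma+1)_j}{j!}\,\frac{a_{j+1}\cdots a_n}{(n-j)!}
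    \qquad(0\leq j\leq n),\\
    P_{n,0}=\sum_{j=0}^nc_{n,j}\beta^j,\qquad
    P_{n,1}=\sum_{0\leq k<j\leq n}c_{n,j}u_k\beta^{j-k-1},\qquad
    R_n=P_{n,0}f(\beta)-P_{n,1}.
\end{gather*}
These are the values at $\beta$ of the approximants of \cite{KP}; we use only their definition.

For $s\in\R$, let $g_s(t)=(1-\alpha t/\beta)^{-s/\alpha}$, to be read as $e^{st/\beta}$ if
$\alpha=0$. This function is holomorphic near the closed unit disc and positive on $[0,1]$, and
\begin{equation}\label{derivative}
    g_s^{(k)}(t)=\frac{s(s+\alpha)\cdots(s+(k-1)\alpha)}{(\beta-\alpha t)^k}\,g_s(t).
\end{equation}
Finally, set
\[
    w(t)=\frac{g_{b_1}(t)}{(\beta-\alpha)\,g_{b_1}(1)}
    \AND
    F(t)=\frac{\beta-\alpha t}{t(1-t)}=\frac\beta t+\frac{\beta-\alpha}{1-t}.
\]

\begin{proposition}\label{two integrals}
For $n\in\N$ and $0<r<1$, we have
\begin{align}
    P_{n,0}&=\frac1{2\pi i}\oint_{|t|=r}F(t)^n\,\frac{g_\delta(t)}{(1-t)^{\gamma+1}}\,\frac{dt}t,
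    \label{P}\\
    R_n&=\frac{a_1\cdots a_n\,b_1\cdots b_n}{n!\,(\gamma+2)_{n-1}}
    \int_0^1F(t)^{-n}\,t^\gamma w(t)\,dt.\label{R}
\end{align}
\end{proposition}

\begin{proof}
The right-hand side of \eqref{P} is the coefficient of $t^n$ in
$\beta^n(1-t)^{-n-\gamma-1}g_{-a_n}(t)$. By the binomial series and \eqref{derivative}, this
coefficient is $\sum_jc_{n,j}\beta^j$.

For \eqref{R}, first let $\gamma$ be any real number $>-1$, and put
\[
    T_j=(\gamma+j+1)\,u_j\int_0^1t^{\gamma+j}w(t)\,dt\qquad(j\geq0).
\]
Since $(\beta-\alpha t)w'=b_1w$, we have
\[
    \frac{d}{dt}\Big(t^{\gamma+j+1}(\beta-\alpha t)\,w(t)\Big)
    =\Big((\gamma+j+1)\beta\,t^{\gamma+j}-a_{j+1}t^{\gamma+j+1}\Big)w(t).
\]
Integrate over $[0,1]$ and multiply by $u_j$. As $a_{j+1}u_j=(\gamma+j+2)u_{j+1}$, the result is
$u_j=\beta T_j-T_{j+1}$. Moreover $T_j\beta^{-j}\to0$, because $|T_j|\leq|u_j|\max_{[0,1]}w$.
Telescoping gives $T_j=\sum_{k\geq j}u_k\beta^{j-k-1}$, so that $R_n=\sum_jc_{n,j}T_j$. Using
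$(\gamma+2)_{n-1}(n+\gamma+1)_j=(\gamma+2)_j(\gamma+j+2)_{n-1}$, we rewrite this as
\[
    R_n=\frac{a_1\cdots a_n}{n!\,(\gamma+2)_{n-1}}
    \int_0^1\bigg(\sum_{j=0}^n(-1)^{n-j}\binom nj(\gamma+j+1)_n\,t^{\gamma+j}\bigg)w(t)\,dt .
\]
The inner sum is the $n$-th derivative of $t^{n+\gamma}(t-1)^n$, whose derivatives of order $<n$
vanish at $0$ and $1$. After $n$ integrations by parts, and by \eqref{derivative}, the integral
becomes
\[
    \int_0^1t^{n+\gamma}(1-t)^n\,w^{(n)}(t)\,dt=b_1\cdots b_n\int_0^1F(t)^{-n}\,t^\gamma w(t)\,dt .
\]
This proves \eqref{R} for $\gamma>-1$. The case $\gamma=-1$ follows by dominated convergence on
both sides, since $(\gamma+2)_k\geq k!$ and $t^{n+\gamma}\leq1$.
\end{proof}

\begin{corollary}\label{size}
We have $R_n\neq0$ for all $n\in\N$. As $n\to\infty$, we have $P_{n,0}=\GrO(\rho_2^n)$ and
\[
    \log|R_n|=
    \begin{cases}
        n\log\rho_1+o(n)&\text{if }\alpha\neq0,\\
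        -2n\log n+\GrO(n)&\text{if }\alpha=0.
    \end{cases}
\]
\end{corollary}

\begin{proof}
The minimum of $F$ on $(0,1)$ is $\rho_2$, attained at
$r=\sqrt\beta/(\sqrt\beta+\sqrt{\beta-\alpha})$. On the circle $|t|=r$, the triangle inequality
gives $|F(t)|\leq F(r)=\rho_2$. Hence $P_{n,0}=\GrO(\rho_2^n)$ by \eqref{P}.

In \eqref{R}, the function $(1/F)^{n-1}$ is integrated against the fixed positive integrable weight
$t^\gamma w/F$. So the integral is positive, and its $n$-th root tends to $\max(1/F)=1/\rho_2$. The
factor in front of it is non-zero, and passing from $n$ to $n+1$ multiplies that factor by
\[
    \frac{a_{n+1}b_{n+1}}{(n+1)(n+\gamma+1)}.
\]
This ratio tends to $\alpha^2=\rho_1\rho_2$ if $\alpha\neq0$, and is asymptotic to $-\delta^2/n^2$
if $\alpha=0$.
\end{proof}

\section{Denominators of the approximants}\label{denominators}

When $\alpha=0$ we put $N=d$. In all cases $d\mid N$, and $Na_i\in\Z$ by \eqref{normal}. The
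integers $m_i=d(\gamma+1+i)$ are prime to $d$, and positive for $i\geq1$. Define
\[
    L_n=\lcm(m_1,\dots,m_n)\AND M_n=N^n\prod_{p\mid N}p^{v_p(n!)}.
\]
Then
\begin{equation}\label{growth}
    \lim_{n\to\infty}M_n^{1/n}=\nu(N)\AND\lim_{n\to\infty}L_n^{1/n}=e^{h(d)}.
\end{equation}
The first limit follows from $v_p(n!)\sim n/(p-1)$. The second is the result of \cite{BKS}, whose
proof we recall. Let $s>m_0$ be a prime power prime to $d$. Its first multiple in the sequence
$m_1,m_2,\dots$ is $js$, where $1\leq j\leq d$ and $js\equiv m_0\pmod d$. Thus $s\mid L_n$ if and
only if $s\leq m_n/j$. With $\Lambda$ denoting von Mangoldt's function, the prime number theorem
for arithmetic progressions gives
\[
    \log L_n=\sum_{\substack{1\leq j\leq d\\ \gcd(j,d)=1}}\
    \sum_{\substack{s\leq m_n/j\\ js\equiv m_0\ (\mathrm{mod}\ d)}}\Lambda(s)+\GrO(1)
    =h(d)\,n+o(n).
\]

\begin{lemma}\label{integrality}
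Let $\kappa_n=L_nM_n$ if $\alpha\neq0$, and $\kappa_n=n!\,L_nM_n$ if $\alpha=0$. Then
$\kappa_nP_{n,0}$ and $\kappa_nP_{n,1}$ are integers.
\end{lemma}

\begin{proof}
Fix a prime $p$. Among $k$ consecutive terms of an integer progression with difference prime to
$p$, the number of multiples of $p^\ell$ is $\lfloor k/p^\ell\rfloor$ or
$\lfloor k/p^\ell\rfloor+1$. Summing the lower bound over $\ell$ shows that $(y)_k/k!$ is
$p$-integral whenever $p\nmid\den(y)$. Summing the upper bound over $\ell\leq v_p(L_n)$ gives
$v_p(m_1\cdots m_k)\leq v_p(k!)+v_p(L_n)$ for $k\leq n$, an inequality which is trivial if
$p\mid d$. Hence
\begin{equation}\label{Ln}
    L_n\,\frac{k!}{(\gamma+2)_k}=\frac{L_n\,k!\,d^k}{m_1\cdots m_k}\in\Z\qquad(0\leq k\leq n).
\end{equation}
Since $\beta\in\Z$ and $u_0=1$, it suffices to show that $\kappa_nc_{n,j}u_k$ is $p$-integral for
$0\leq k\leq j\leq n$. Write $c_{n,j}u_k=\pm XY$, where
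\[
    X=\frac{(n+\gamma+1)_j}{j!}\cdot\frac{k!}{(\gamma+2)_k}
    \AND
    Y=\frac{a_{j+1}\cdots a_n}{(n-j)!}\cdot\frac{a_1\cdots a_k}{k!}.
\]
Note that $N^{n-j+k}(n-j)!\,k!\,Y$ is an integer, and therefore so is $N^nn!\,Y$.

\smallskip

\textbf{Case $p\nmid d$.} Here $L_nX$ is $p$-integral by the first paragraph. If $p\mid N$, then
$M_nY$ is $p$-integral, because $v_p(M_n)=v_p(N^nn!)$. If $p\nmid N$ and $\alpha=0$, then $n!\,Y$
is $p$-integral. If $p\nmid N$ and $\alpha\neq0$, then $Y$ itself is $p$-integral, since each of
its two factors has the form $\alpha^i(y)_i/i!$ with $\den(y)\mid N$.

\smallskip

\textbf{Case $p\mid d$.} Every element of $\gamma+\Z$ has valuation $-v_p(d)$, so
$N^{j-k}(j!/k!)X$ is $p$-integral. Hence so is $N^nj!\,(n-j)!\,XY$. As $j!\,(n-j)!$ divides $n!$,
the number $M_nXY$ is $p$-integral.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
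Write $\theta=f(\beta)$. By Lemma~\ref{integrality}, the numbers $q_n=\kappa_nP_{n,0}$ and
$p_n=\kappa_nP_{n,1}$ are integers. Put $r_n=q_n\theta-p_n=\kappa_nR_n$, and
\[
    (s_n,\lambda)=
    \begin{cases}
        (n\log E,\ \log Q/\log E)&\text{if }\alpha\neq0,\\
        (n\log n,\ 1)&\text{if }\alpha=0.
    \end{cases}
\]
In both cases $s_n\to\infty$ and $s_{n-1}\sim s_n$. Corollary~\ref{size} and \eqref{growth} give
\[
    r_n\neq0,\qquad \log|r_n|\sim-s_n,\qquad |q_n|\leq e^{(\lambda+o(1))s_n}.
\]
Let $p,q$ be integers, not necessarily coprime, with $q>0$. Let $n$ be the least index such that
$|r_n|\leq1/(2q)$. It depends only on $q$, and it tends to infinity with $q$ since no $r_n$
vanishes. From $|r_n|\leq1/(2q)<|r_{n-1}|$ we get $s_n\sim\log q$. The number $q_n(q\theta-p)$
differs from $qr_n$ by an integer, and $|qr_n|\leq1/2$. Therefore
\[
    |q_n|\cdot|q\theta-p|\geq q|r_n|=q^{o(1)},
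    \qquad\text{whence}\qquad
    \Big|\theta-\frac pq\Big|\geq q^{-1-\lambda+o(1)}
\]
as $q\to\infty$, uniformly in $p$. So $\theta$ is irrational and $\mu(\theta)\leq1+\lambda$. For
$\alpha=0$, this bound and Dirichlet's theorem give $\mu(\theta)=2$.
\end{proof}

\section{Comparison of the constants}\label{comparison}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
We have $\den(\alpha,\beta)\leq\den(\alpha)\den(\beta)$. Since $\nu$ is multiplicative and
$N=\lcm(d,d')$, we also have
\[
    \nu(d)\,\nu(d')=\nu(N)\,\nu(\gcd(d,d'))\geq\nu(N).
\]
This gives the first assertion. It also gives the second one for $d\leq2$, where
$h(d)=d/\varphi(d)$. When $d\mid d'$, it suffices to prove that
\begin{equation}\label{h nu}
    h(d)\leq1+\log\nu(d).
\end{equation}
For $J\in\N$, let $H_J=\sum_{i\leq J}1/i$, and let $S_J$ be the sum of $1/j$ over the positive
integers $j\leq Jd$ prime to $d$. Each interval $((i-1)d,id\,]$ contributes at least
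$\varphi(d)/(id)$ to $S_J$, so that
\[
    S_J\geq\frac{\varphi(d)}d\big(h(d)+H_J-1\big).
\]
On the other hand, writing $\mu_0$ for the M\"obius function, we have as $J\to\infty$
\[
    S_J=\sum_{m\mid d}\frac{\mu_0(m)}mH_{Jd/m}
    =\sum_{m\mid d}\frac{\mu_0(m)}m\Big(H_J+\log\frac dm\Big)+o(1)
    =\frac{\varphi(d)}d\big(H_J+\log\nu(d)\big)+o(1).
\]
Comparing the two displays gives \eqref{h nu}.
\end{proof}

It remains to justify correction (b) of Section~\ref{notation}.

\begin{proposition}\label{exact}
Let $\gamma>-1$ be a rational number with denominator $d$, and let $D_n$ be the least common
denominator of the numbers $k!/(\gamma+2)_k$ with $0\leq k\leq n$. Then $\log D_n\sim h(d)\,n$.
\end{proposition}

\begin{proof}
By \eqref{Ln}, $D_n$ divides $L_n$. Conversely, let $p$ be a prime which divides $L_n$ but not the
non-zero integer $m_0$, and let $k\geq1$ be the least index with $p\mid m_k$. Then $k\leq n$. Also
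$k<p$, because $m_{k-p}\equiv m_k\pmod p$. As $p\nmid d$, the prime $p$ divides the denominator of
$k!\,d^k/(m_1\cdots m_k)$, hence it divides $D_n$. The primes dividing $m_0$ and the higher prime
powers contribute only $\GrO(\sqrt n\log n)$ to $\log L_n$. We conclude by \eqref{growth}.
\end{proof}

For $d=3$, for instance, $(\log D_n)/n$ tends to $9/4$, while \cite[Lemma 4.1 (ii)]{KP} gives the
upper bound $3/2$. The proof given there counts the primes of one residue class modulo $d$, but
primes from every invertible class divide $m_1\cdots m_n$.

\begin{remark}
Correction (a) is not a formality either. Take $(\alpha,\beta,\gamma,\delta)=(1,4,-1,1+2^{-m})$
with $m\in\N$. The uncorrected constant is $4e$ and $\rho_2=7+4\sqrt3$, so the printed statement
would give $\mu\big((3/4)^{1/2^m}\big)<22$ for every $m$. This is true by Roth's theorem, but we
know of no proof by Pad\'e approximation of such a bound, independent of the degree $2^m$.
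\end{remark}

\end{document}
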